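\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal P}
\newcommand{\VU}{\mathbb V}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathcal D_{\bm\rho}}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\eee}{{\rm e}}
\newcommand{\sm}{\setminus}

\title{On a maximum principle for cluster expansions\\ of polymer gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the extended Gruber-Kunz criterion for subset polymers, in the full form obtained by Bissacot, Fern\'andez and Procacci. We divide the size of each reduced correlation by the bound to be proved and take a smallest set at which the quotient is maximal. The Kirkwood-Salzburg equation at that set forces it to be empty. This observation replaces the alternating-sign property, the induction on the volume and the series solution of the Kirkwood-Salzburg equations. It also yields the sequence of improved bounds on correlations and, for abstract polymers, the criteria of Dobrushin and of Fern\'andez and Procacci.
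\end{abstract}

\section{Introduction}

A polymer gas is a system of objects whose only interaction is that certain pairs cannot be present together. The basic problem is to find activities for which its cluster expansion converges, with bounds independent of the volume. Gruber and Kunz~\cite{GK} treated \emph{subset polymers} by turning the Kirkwood-Salzburg (KS) equations into a strict contraction. For \emph{abstract polymers}, Koteck\'y and Preiss~\cite{KP} and Dobrushin~\cite{Dob} argued by induction on the volume, a method later streamlined in~\cite{BZ,Mi}. Fern\'andez and Procacci~\cite{FP} obtained a better criterion from tree graphs. For subset polymers it gives the Gruber-Kunz condition with equality allowed, known as the \emph{extended Gruber-Kunz criterion}.

Bissacot, Fern\'andez and Procacci~\cite{BFP} found two proofs of this criterion that avoid trees. The first, the shortest in the literature known to us, bounds ratios of partition functions at negative activities by induction and telescoping. This is only one part of a convergence proof. One also needs the alternating-sign property of the coefficients, which takes a tree identity or another induction~\cite{Mi}, and one must justify summing the series at those activities (see~\cite[Section 2]{SS}). The second proof solves the KS equations by a series of iterates of an operator, and dominates it by a monotone iteration. It is longer, but it provides a sequence of improving bounds on correlations. The two methods were later extended to the general criterion of~\cite{FP}: the first by Fialho~\cite{Fi}, following Harvey and Vondr\'ak~\cite{HV}, and the second by Jansen and Kolesnikov~\cite{JK}. Two questions suggest themselves.

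\begin{itemize}
\item[(Q1)] Can the bounds be read off the KS equations directly, without solving them, without induction and without knowing the signs of the coefficients?
\item[(Q2)] Does one such argument cover both subset and abstract polymers?
\end{itemize}

We answer both in the affirmative.

\begin{itemize}
\item[(A1)] The KS equations obey a maximum principle whose proof takes a few lines (Proposition~\ref{max}). It gives the extended Gruber-Kunz criterion and the accompanying bounds of~\cite{BFP} (Theorem~\ref{main}).
\item[(A2)] The same principle gives the Dobrushin and Fern\'andez-Procacci criteria (Theorem~\ref{abs}).
\end{itemize}

The criteria are known, and our contribution is the proof. Section~2 contains definitions, statements and the sources of the ideas we use. The main theorem is proved in Section~3, and abstract polymers are treated in Section~4. No result on cluster expansions is assumed.

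\section{Polymer gases and convergence criteria}

We begin with notation. Each polymer $\g$ carries a variable $z_\g$, its activity, and a radius $\rho_\g\ge0$. For a formal power series $f=\sum_{\bm m}f_{\bm m}\bm z^{\bm m}$ in finitely many activities, put
\[
\|f\|=\sum_{\bm m}|f_{\bm m}|\,\bm\rho^{\bm m}\in[0,\infty],
\]
and let $\|f\|_n$ be the finite sum over monomials of total degree at most $n$. If $\|f\|<\infty$, then $f$ converges absolutely and uniformly on the polydisc $\DD=\{\bm z:|z_\g|\le\rho_\g\}$, is bounded there by $\|f\|$, and is analytic in its interior. Since $\|\cdot\|$ is subadditive and submultiplicative, a series $u$ with no constant term and $\|u\|<1$ satisfies
\begin{equation}\label{log}
\|\log(1+u)\|\le\sum_{k\ge1}\frac{\|u\|^k}{k}=-\log(1-\|u\|).
\end{equation}
We abbreviate $X\sm\{x\}$ to $X\sm x$.

\subsection{The abstract polymer gas and its convergence criteria}

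Let $\PP$ be a countable set of polymers with a symmetric and reflexive relation, called incompatibility. Let $\Gamma(\g)$ be the set of polymers incompatible with $\g$. The partition function of a finite $\La\subset\PP$ is
\[
\Xi_\La(\bm z)=\sum_{S}\ \prod_{\g\in S}z_\g ,
\]
where $S$ runs over the sets of pairwise compatible polymers of $\La$, the empty set included. Its constant term is $1$, so we can define the formal series
\begin{equation}\label{defs}
\bar\phi_\La(X)=\frac{\Xi_{\La\sm X}}{\Xi_\La},\qquad
\Theta^\La_\g=\log\frac{\Xi_\La}{\Xi_{\La\sm\g}},\qquad
\Pi^\La_\g=\frac{\partial\log\Xi_\La}{\partial z_\g}
\qquad(X\subset\La,\ \g\in\La).
\end{equation}
The first is the \emph{reduced correlation}, and $\bar\phi_\La(\bm z,X)$ denotes its value at $\bm z$. The other two are cluster expansions. The quantities $|\Theta|^\La_\g(\bm\rho)$ and $|\Pi|^\La_\g(\bm\rho)$ of~\cite{BFP} are exactly $\|\Theta^\La_\g\|$ and $\|\Pi^\La_\g\|$: they are written there as sums over ordered tuples of polymers, but all orderings of a tuple have the same coefficient.

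Fix an enumeration of $\PP$ and let $\g_1$ be the first element of a nonempty set $X$. For functions $F\ge0$ on the subsets of $\La$, define $(\TT_\La F)(\emptyset)=F(\emptyset)$ and
\begin{equation}\label{Tabs}
(\TT_\La F)(X)=F(X\sm\g_1)+\rho_{\g_1}\,F\bigl(X\cup(\Gamma(\g_1)\cap\La)\bigr).
\end{equation}
We write $\TT$ when $\La=\PP$. In that case infinite sets and infinite values are allowed, with $0\cdot\infty=0$.

\begin{theorem}[\cite{Dob,FP,BFP,Fi}]\label{abs}
Let $\mu_\g\ge0$ for $\g\in\PP$, and let $\xi$ be either of the functions
\[
\xi(X)=\prod_{\g\in X}(1+\mu_\g)\quad\text{(Dobrushin)},\qquad
\xi(X)=\Xi_X(\bm\mu)\quad\text{(Fern\'andez-Procacci)},
\]
extended to infinite $X$ by taking the supremum over finite subsets. Suppose that
\begin{equation}\label{condabs}
\rho_\g\,\xi(\Gamma(\g))\le\mu_\g\qquad\text{for all }\g\in\PP.
\end{equation}
Then for all finite $\La$, all $X\subset\La$ and all $\g\in\La$,
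\[
\|\bar\phi_\La(X)\|\le\xi(X),\qquad
\|\Pi^\La_\g\|\le\xi(\Gamma(\g)),\qquad
\|\Theta^\La_\g\|\le\log(1+\mu_\g).
\]
Moreover, for all $\bm z\in\DD$ and $k\ge0$,
\begin{equation}\label{chainabs}
|\bar\phi_\La(\bm z,X)|\le\bar\phi_\La(-\bm\rho,X)\le(\TT^{k+1}\xi)(X)\le(\TT^k\xi)(X)\le\xi(X).
\end{equation}
\end{theorem}

\subsection{Subset gases and the main theorem}

Now the polymers are the finite nonempty subsets of a countable set $\VU$, and they are compatible when disjoint. For a finite region $\La\subset\VU$, we denote by $\Xi_\La$ the partition function of the polymers contained in $\La$. The series $\bar\phi_\La(X)$ and $\Theta^\La_x$ are defined as in~\eqref{defs}, with $X\subset\La$ a set of sites and $x\in\La$ a site.

Fix an enumeration of $\VU$ and let $x_1$ be the first site of a nonempty finite set $X$. We keep $(\TT_\La F)(\emptyset)=F(\emptyset)$ and replace~\eqref{Tabs} by
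\begin{equation}\label{Tsub}
(\TT_\La F)(X)=F(X\sm x_1)+\sum_{\substack{\g\subset\La\\ \g\cap X=\{x_1\}}}\rho_\g\,F(X\cup\g).
\end{equation}
We write $\TT$ when $\La=\VU$. On functions with $F(\emptyset)=1$ this is the operator $\TT_{\bm\rho}$ of~\cite{BFP}. The main theorem comprises Theorem~2.4 and Propositions~3.1 and~4.1 of that paper.

\begin{theorem}[Extended Gruber-Kunz criterion \cite{FP,BFP}]\label{main}
Let $a_x\ge0$ for $x\in\VU$, put $\xi(X)=\exp\sum_{x\in X}a_x$, and suppose that
\begin{equation}\label{GK}
\sum_{\g\ni x}\rho_\g\,\xi(\g)\le\eee^{a_x}-1\qquad\text{for all }x\in\VU.
\end{equation}
Then the following hold for all finite $\La\subset\VU$, all $X\subset\La$ and all $x\in\La$.
\begin{itemize}
\item[\rm(i)] $\|\bar\phi_\La(X)\|\le\xi(X)$ and $\|\Theta^\La_x\|\le a_x$. In particular, these series converge absolutely on $\DD$ and are analytic in its interior.
\item[\rm(ii)] For all $\bm z\in\DD$ and $k\ge0$ we have $\Xi_\La(\bm z)\ne0$ and\footnote{In the arXiv version of~\cite{BFP} the inequality between the two exponents is printed in reverse. The order given here is the one proved there.}
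\begin{equation}\label{chain}
|\bar\phi_\La(\bm z,X)|\le\bar\phi_\La(-\bm\rho,X)\le(\TT^{k+1}\xi)(X)\le(\TT^k\xi)(X)\le\xi(X).
\end{equation}
\end{itemize}
\end{theorem}

Colored polymers reduce to this case by adding up the activities, and the radii, of all polymers with a given support.

\subsection{Comments on the method}

\begin{itemize}
\item[(C1)] Condition~\eqref{GK} says that the numbers $\eee^{-a_x}$ and $\rho_\g\,\xi(\g\sm x)$, $\g\ni x$, have sum at most one. With these weights, the KS equation bounds $|\bar\phi_\La|/\xi$ at a nonempty set by an average of its values, one of which is taken at a smaller set. A maximum therefore propagates down to the empty set. No strict inequality is needed in~\eqref{GK}.

\item[(C2)] Looking at a maximal coordinate is the classical way to show that a diagonally dominant matrix is invertible. See Taussky~\cite{Ta} and, for weak dominance with a chain condition, Shivakumar and Chew~\cite{SC}. We do not know of an earlier use of it for these criteria.

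\item[(C3)] The condition $\TT\xi\le\xi$ and its verification for product weights come from~\cite{BFP}. As a statement, Proposition~\ref{max} is a finite-volume form of the sufficient condition in~\cite[Section 4.2]{BFP} and~\cite{JK}; only its proof is new. The passage to the logarithm through~\eqref{log} is standard (see e.g.~\cite{BZ,Ne}). Inequality~\eqref{superabs} for $\xi(X)=\Xi_X(\bm\mu)$ is taken from the inductive proofs in~\cite{HV,Fi}.
\end{itemize}

\section{Maximum principle for the subset gas}

\subsection{The principle}

Let $x\in X\subset\La$. A family of disjoint polymers in $(\La\sm X)\cup\{x\}$ either leaves $x$ uncovered or covers it with exactly one polymer. Hence
\begin{equation}\label{KS}
\Xi_{\La\sm X}=\Xi_{\La\sm(X\sm x)}-\sum_{\substack{\g\subset\La\\ \g\cap X=\{x\}}}z_\g\,\Xi_{\La\sm(X\cup\g)}.
\end{equation}
Divided by $\Xi_\La$, these are the KS equations.

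\begin{proposition}\label{max}
Let $\La$ be finite, and let $G>0$ be a function on its subsets with $G(\emptyset)=1$ and $\TT_\La G\le G$. Then $\|\bar\phi_\La(X)\|\le G(X)$ for all $X\subset\La$.
\end{proposition}

\begin{proof}
Fix $n$ and put $F(X)=\|\bar\phi_\La(X)\|_n$. Since $\|z_\g f\|_n\le\rho_\g\|f\|_n$, the KS equations and the triangle inequality give $F\le\TT_\La F$. Let $M=\max F/G$, and let $X$ be a smallest set attaining this maximum. If $X\neq\emptyset$, the inequality $F\le MG$ is strict at $X\sm x_1$, so
\[
F(X)\le(\TT_\La F)(X)<M\,(\TT_\La G)(X)\le M\,G(X)=F(X),
\]
which is absurd. Thus $X=\emptyset$, $M=1$ and $F\le G$. Let $n\to\infty$.
\end{proof}

\subsection{The convergence criterion}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
If $\g\cap X=\{x_1\}$, then $\xi(X\cup\g)=\xi(X\sm x_1)\,\xi(\g)$. So, by~\eqref{GK},
\begin{equation}\label{super}
(\TT\xi)(X)\le\xi(X\sm x_1)\Bigl[1+\sum_{\g\ni x_1}\rho_\g\,\xi(\g)\Bigr]\le\xi(X).
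\end{equation}
As $\TT_\La\xi\le\TT\xi$, Proposition~\ref{max} gives $\|\bar\phi_\La(X)\|\le\xi(X)$ in every finite region. Next, \eqref{KS} with $X=\{x\}$ reads
\[
\frac{\Xi_\La}{\Xi_{\La\sm x}}=1+u,\qquad u=\sum_{\g:\,x\in\g\subset\La}z_\g\,\bar\phi_{\La\sm x}(\g\sm x).
\]
Here $\|u\|\le\sum_{\g\ni x}\rho_\g\,\xi(\g\sm x)\le1-\eee^{-a_x}$, and \eqref{log} gives $\|\Theta^\La_x\|\le a_x$.
\end{proof}

\subsection{The improved bounds}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The series $1/\Xi_\La=\bar\phi_\La(\La)$ converges absolutely on $\DD$, so $\Xi_\La$ has no zero there. By continuity along the segment from $\bm 0$ to $-\bm\rho$, we get $\Xi_\La(-\bm\rho)>0$ for every finite $\La$. Thus $H(X)=\bar\phi_\La(-\bm\rho,X)$ is positive, and the KS equations at $-\bm\rho$ say that $\TT_\La H=H$. Proposition~\ref{max} with $G=H$ gives
\begin{equation}\label{worst}
\|\bar\phi_\La(X)\|\le\bar\phi_\La(-\bm\rho,X),
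\end{equation}
and hence the first inequality of~\eqref{chain}. Since $H\le\xi$ by (i), and the operators have nonnegative coefficients, $H=\TT_\La^kH\le\TT_\La^k\xi\le\TT^k\xi$ for all $k$. Finally, $\TT^k\xi$ is nonincreasing in $k$ by~\eqref{super}.
\end{proof}

\section{Maximum principle for the abstract polymer gas}

For $\g\in X\subset\La\subset\PP$, separating the configurations that contain $\g$ gives
\begin{equation}\label{KSabs}
\Xi_{\La\sm X}=\Xi_{\La\sm(X\sm\g)}-z_\g\,\Xi_{\La\sm(X\cup\Gamma(\g))}.
\end{equation}
With this identity in place of~\eqref{KS}, and $\g_1$ in place of $x_1$, Proposition~\ref{max} and its proof hold word for word for the operator~\eqref{Tabs}.

\begin{proof}[Proof of Theorem~\ref{abs}]
Both choices of $\xi$ are increasing and satisfy $\xi(A\cup B)\le\xi(A)\,\xi(B)$ for disjoint $A$ and $B$. For the second choice, this is because a compatible family splits into its parts in $A$ and in $B$. Hence, for $\g\in X$, condition~\eqref{condabs} gives
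\begin{equation}\label{superabs}
\xi(X\sm\g)+\rho_\g\,\xi(X\cup\Gamma(\g))\le\xi(X\sm\g)+\mu_\g\,\xi(X\sm\Gamma(\g))\le\xi(X).
\end{equation}
The last step follows from $X\sm\Gamma(\g)\subset X\sm\g$ for the first choice, and is an equality for the second. So $\TT_\La\xi\le\TT\xi\le\xi$, and the maximum principle gives $\|\bar\phi_\La(X)\|\le\xi(X)$. This includes the bound on $\Pi^\La_\g=\bar\phi_\La(\Gamma(\g)\cap\La)$. Positivity at $-\bm\rho$ and~\eqref{worst} follow exactly as in Section~3.3.

By~\eqref{KSabs}, $\Xi_\La/\Xi_{\La\sm\g}=1+u$ with $u=z_\g\,\bar\phi_{\La\sm\g}\bigl(\Gamma(\g)\cap(\La\sm\g)\bigr)$. By~\eqref{worst} for $\La\sm\g$,
\[
\|u\|\le-u(-\bm\rho)=1-\frac1{\bar\phi_\La(-\bm\rho,\{\g\})}\le1-\frac1{1+\mu_\g},
\]
and \eqref{log} gives the bound on $\Theta^\La_\g$.

Lastly, put $H(X)=\bar\phi_\La(-\bm\rho,X\cap\La)$ for all $X\subset\PP$, so that $0<H\le\xi$. If $\g_1\in\La$, then $H(X)=(\TT H)(X)$ by~\eqref{KSabs}. Otherwise $H(X)=H(X\sm\g_1)\le(\TT H)(X)$. Therefore $H\le\TT^kH\le\TT^k\xi$ for all $k$. Together with~\eqref{worst} and $\TT\xi\le\xi$, this proves~\eqref{chainabs}.
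\end{proof}

For the Fern\'andez-Procacci choice, \cite[Theorem~2.2]{BFP} states the bound on $\Theta^\La_\g$ in the form $-b\log(1-\rho_\g)$, where $b=\Xi_{\Gamma(\g)}(\bm\mu)-\mu_\g=\Xi_{\Gamma(\g)\sm\g}(\bm\mu)\ge1$. This also follows. If $\rho_\g=0$, then $\|\Theta^\La_\g\|=0$. Otherwise, condition~\eqref{condabs} at $\g$ says that $\rho_\g<1$ and $\mu_\g\ge b\rho_\g/(1-\rho_\g)$. Lowering $\mu_\g$ to this value preserves~\eqref{condabs} at all polymers. The theorem and Bernoulli's inequality then give
\[
\|\Theta^\La_\g\|\le\log\Bigl(1+\frac{b\rho_\g}{1-\rho_\g}\Bigr)\le-b\log(1-\rho_\g).
\]

\section{Conclusion}

The maximum principle uses a single structural feature of the KS equations: the equation at a nonempty set involves a smaller set with coefficient one. It makes no use of the form of the majorant $G$. For this reason one proof serves for the product weights, for $\Xi_X(\bm\mu)$ and for the correlations at $-\bm\rho$ themselves. The alternating-sign property, on which the inductive proofs in~\cite{BFP,Fi} rely, now comes out as a consequence. For small positive radii, \eqref{worst} forces every term of $\bar\phi_\La(X)$ to be nonnegative at $-\bm\rho$, and the first derivatives of $\log\Xi_\La$ are among these series.

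\end{document}
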